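\documentclass[a4paper,aps,prl,nofootinbib,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ps}{{\rm Pr}_s}
\newcommand{\Pb}{{\rm Pr}_b}

\begin{document}

\title{Optimal Observables and the Smallest Detectable Signal
in Semi-Invisible Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how small a ratio $S/B$ can be detected when a pair-produced
particle decays to a new invisible state over a continuum of invisible
masses. The most powerful observable is given explicitly. With $N$ tagged
events it reaches $S/B\sim N^{-2/3}$ for a massless state and
$(N\ln N)^{-1/2}$ for a massive one, and we prove that no function of the
two visible momenta does better. Template boundary masses and the
pseudo-rest-frame energy provably miss both rates. For a momentum resolution
$\sigma$ the sharp massless rate is $N^{-2/3}+\sigma^{1/4}N^{-1/2}$. We also
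construct a selection on which the upper bound on the invisible mass
survives arbitrary undetected radiation.
\end{abstract}

\maketitle

Many extensions of the Standard Model contain light neutral particles that
leave no trace in a detector. Axion-like particles with flavor violating
couplings are a prominent case~\cite{Calibbi}. They appear in decays
$M\to S+D$ with $S$ visible and $D$ invisible, such as $\tau\to\ell X$. In
the rest frame of $M$ the signal is a line above a neutrino continuum, but at
a collider this frame is unknown.

Ma~\cite{Ma} proposed the extreme values $m_D^\pm$ of the invisible mass over
a template of mother momenta, and illustrated by simulation that they can be
useful at $S/B=1/9$. ARGUS, Belle~II and Belle use the lepton energy in an
approximate rest frame~\cite{ARGUS,BelleII,Belle}. De La Cruz-Burelo
{\it et al.}~\cite{DLC} obtained tighter mass boundaries from the second
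mother in the event and found much better expected limits; see also
Refs.~\cite{HL,Yang}. The allowed mother momenta were sampled numerically in
Ref.~\cite{GKK}. Guadagnoli, Park and Tenchini~\cite{GPT} combined $M_2$ with
other variables in a classifier, whose projected limits fall as $N^{-1/2}$
with the number of events. It is also known that signals accumulate at
kinematical singularities~\cite{Kim,DG,MS}, that this helps
discovery~\cite{Debnath}, and that a region closed to the background gives a
sensitivity $1/N$~\cite{Bobrov}. For a neutrino continuum there is no such
region, and to our knowledge the best attainable sensitivity has not been
determined.

In this letter we determine it. The boundary values that we use are those of
Ref.~\cite{DLC}, and the likelihood is built as in the matrix element
method~\cite{Kondo}. The new results are the rates with their matching lower
bounds, their dependence on resolution, and a selection that protects the
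boundary against radiation.

We set $m_M=1$. In the center-of-mass (c.m.) frame the two mothers have
momenta $(E,\pm P\bm n)$, with known $E$ and $P=\beta E>0$. The first decays
to $S+D$. The second, the tag, decays to a massless neutrino and a visible
system $H$ whose mass is bounded away from $1$. An event is the pair
$(p_S,p_H)$. Let $t=(p_M-p_S)^2$, and let $p^\star(t)$ be the momentum of $S$
in the rest frame of $M$. The signal has $t=t_0=m_D^2<(1-m_S)^2$, and the
background has a normalized spectrum $\rho(t)$. We assume that
\begin{equation}
g(t)=\rho(t)\,p^\star(t_0)/p^\star(t)
\end{equation}
is bounded, vanishes for $t<0$, and is continuous and positive at $t_0$ (from
the right if $t_0=0$).

In the \emph{isotropic model}, $\bm n$ and the two rest-frame decay
directions are independent and uniform. The true angular distributions may
differ from it by weights $W_s$ and $W_b$, for signal and background, which
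lie between two positive constants. This allows for spin correlations
(Example~I). Below, $c$ and $C$ are positive constants that may change from
line to line and depend only on the process. We write $a\asymp b$ for
$cb\le a\le Cb$.

The neutrino mass shell fixes the angle $\theta_H$ between $\bm n$ and
$\bm h=-\bm p_H/|\bm p_H|$,
\begin{equation}
2P|\bm p_H|\cos\theta_H=2EE_H-1-m_H^2 .
\end{equation}
Thus $\bm n$ lies on a circle around $\bm h$. Let $\varphi$ be its azimuth,
counted from $\bm p_S$, and let $\psi$ be the angle between $\bm h$ and
$\bm p_S$. Then $t=t_c+\Delta\cos\varphi$, where
\begin{align}
t_c&=1+m_S^2-2EE_S+2P|\bm p_S|\cos\psi\cos\theta_H,\nonumber\\
\Delta&=2P|\bm p_S|\sin\psi\sin\theta_H .
\end{align}
The boundary values are $t_\pm=t_c\pm\Delta$.

In the isotropic model $\bm n$ is uniform on the circle for given $p_H$. For
given $\bm n$, two-body phase space gives $p_S$ the density
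$\rho(t)/[\pi p^\star(t)]$ with respect to $\dd^3p_S/2E_S$. For the signal,
$\rho$ is replaced by $\delta(t-t_0)$. We insert the weights and integrate
over the circle, using $|\dd t/\dd\varphi|^2=(t_+-t)(t-t_-)$. The ratio
$\Lambda=f_b/f_s$ of the background and signal event densities is
\begin{equation}\label{eq:Lambda}
\Lambda=\frac{\sqrt{(t_+-t_0)(t_0-t_-)}}{W_s(\varphi_0)+W_s(-\varphi_0)}
\int_{-\pi}^{\pi}\!\dd\varphi\;W_b\,g(t),
\end{equation}
where $t(\pm\varphi_0)=t_0$. If $t_0\notin[t_-,t_+]$, then $\Lambda=\infty$.

A sample with $S/B=\eps$ consists of $N$ independent events with density
$f_\eps=(f_b+\eps f_s)/(1+\eps)$. By the Neyman--Pearson lemma,
$\sum_i\ln(1+\eps/\Lambda_i)$ is the most powerful statistic for separating
$f_\eps$ from $f_b$, for every $N$. In the isotropic model $\Lambda$ depends
only on $t_\pm$. The pair $t_\pm$ is then sufficient, and no further variable
adds information to it.

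We define the \emph{reach} $\eps_N$ as the infimum of those $\eps$ for which
some test has both error probabilities at most $5\%$. Our main result is
that, for large $N$,
\begin{equation}\label{eq:main}
\eps_N\asymp
\begin{cases}
N^{-2/3}, & m_D=0,\\
(N\ln N)^{-1/2}, & m_D>0 .
\end{cases}
\end{equation}
This holds whether the test uses the whole event or only $t_\pm$.

For comparison, consider tests that use the energy of $S$, either in the
c.m.\ frame or in the pseudo rest frame, together with any function of $p_H$.
These \emph{energy-type} tests include the observables $m_D^\pm$ of
Ref.~\cite{Ma} and the fit variables of Refs.~\cite{ARGUS,BelleII,Belle},
with or without Belle's cut on $\theta_H$. Their reach obeys
\begin{equation}\label{eq:old}
\eps_N^{\rm energy}\ge
\begin{cases}
c\,(N\ln N)^{-1/2}, & m_D=0,\\
c\,N^{-1/2}, & m_D>0 .
\end{cases}
\end{equation}

To prove these statements we first reduce them to a single integral. We use
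the Hellinger distance, as is customary for sparse mixtures~\cite{CaiWu}. Put
$h=\int(\sqrt{f_\eps}-\sqrt{f_b})^2$ and $\mathcal A=(1-h/2)^N$. By Le Cam's
inequalities, the smallest possible sum of the two error probabilities lies
between $\mathcal A^2/2$ and $\mathcal A$~\cite{Tsybakov}. Detection is
therefore possible if $Nh\ge6$ and impossible if $Nh\le1$. For $\eps\le1$ we
have $f_\eps\le(\sqrt{f_\eps}+\sqrt{f_b})^2\le6f_\eps$, so
\begin{align}
h&\asymp\int\frac{(f_\eps-f_b)^2}{f_\eps}
=\eps^2\left[(1+\eps)I(\eps)-1\right],\label{eq:hell}\\
I(\eps)&\equiv\int\frac{f_s^2}{f_b+\eps f_s}
=\left\langle\frac1{\eps+\Lambda}\right\rangle_{\!s}.
\end{align}
The same holds for any observable, with its marginal densities. The weights
change these densities, and hence $I$, by bounded factors only. It is
therefore enough to estimate $I$ in the isotropic model. For any region $R$
the Cauchy--Schwarz inequality gives
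\begin{equation}\label{eq:window}
I(\eps)\ge\frac{\Ps(R)^2}{\Pb(R)+\eps\,\Ps(R)} .
\end{equation}

Next we need the distances $x_+=t_+-t$ and $x_-=t-t_-$ of the true $t$ from
the boundaries. Let $\theta_S^\star$ and $\theta_H^\star$ be the rest-frame
angles of $S$ and $H$ to the flight directions of their mothers. Let
$\chi\in[0,\pi]$ be the azimuth of $\bm p_S$ around the true $\bm n$, counted
from $\bm h$. These angles are independent, and $\chi$ is uniform. Let
$p_\parallel$ and $p_\perp=p^\star\sin\theta_S^\star$ be the components of
$\bm p_S$ along and across $\bm n$. Its components across $\bm h$ are
\begin{equation}
X=p_\parallel\sin\theta_H-p_\perp\cos\theta_H\cos\chi,\quad
Y=p_\perp\sin\chi ,
\end{equation}
and rotating $\bm n$ around $\bm h$ gives
\begin{equation}\label{eq:xpm}
x_\pm=2P\sin\theta_H\left(\sqrt{X^2+Y^2}\mp X\right).
\end{equation}
Put $G=\sin\theta_S^\star\sin\theta_H^\star$, and note that
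$\langle1/G\rangle=\pi^2/4$ is finite. All momenta are bounded, and
$\sin\theta_H=(1-m_H^2)\sin\theta_H^\star/2|\bm p_H|\ge c\sin\theta_H^\star$.
For $t$ near $t_0$, Eq.~\eqref{eq:xpm} therefore implies
\begin{align}
cG\sin\chi&\le\sqrt{x_+x_-}\le C\sin\chi,\label{eq:geo}\\
x_+&\ge\frac{x_+x_-}{x_++x_-}\ge cG^2\sin^2\chi .\label{eq:harm}
\end{align}

Consider first $m_D=0$. For generic polar angles, $x_+$ vanishes only at
$\chi=0$ or $\pi$, and only if $X>0$ there. Near such a point
$x_+\simeq Pp_\perp^2\sin^2\chi/(p_\parallel\mp p_\perp\cot\theta_H)$. By
Eq.~\eqref{eq:harm}, the fraction of azimuths with $x_+<\delta$ is at most
$C\sqrt\delta/G$. Dominated convergence then shows that
${\rm Pr}(x_+<\delta\,|\,t)/\sqrt\delta$ tends, as $t,\delta\to0$, to
\begin{equation}\label{eq:kappa}
\kappa=\frac1\pi\sum_\pm\left\langle
\frac{\sqrt{(p_\parallel\pm p_\perp\cot\theta_H)_+}}{p_\perp\sqrt P}
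\right\rangle_{\!t=0}>0,
\end{equation}
where $(y)_+=\max(y,0)$. Since $t_+=t+x_+$, integrating over the two spectra
gives
\begin{align}
\Ps(t_+<\delta)&\simeq\kappa\,\delta^{1/2},\nonumber\\
\Pb(t_+<\delta)&\simeq\tfrac23\rho(0)\,\kappa\,\delta^{3/2}.\label{eq:tails}
\end{align}
With $\delta=\eps$, Eq.~\eqref{eq:window} yields $I\ge c\,\eps^{-1/2}$.

For the opposite bound, write Eq.~\eqref{eq:Lambda} for a signal event, where
$t_\pm=\pm x_\pm$:
\begin{equation}
\Lambda=\int_0^{x_+}\!\dd t\;g(t)
\sqrt{\frac{x_+x_-}{(x_+-t)(x_-+t)}} .
\end{equation}
The square root is at least $x_-/(x_++x_-)$, and
$\int_0^{x_+}g\,\dd t\ge cx_+$. Hence $\Lambda\ge cG^2\sin^2\chi$ by
Eq.~\eqref{eq:harm}. Averaging over $\chi$, we find for all $\eps>0$
\begin{equation}\label{eq:upper}
I(\eps)\le\left\langle\frac1{\sqrt{\eps(\eps+cG^2)}}\right\rangle
\le\frac C{\sqrt\eps}.
\end{equation}
Thus $h\asymp\eps^{3/2}$, which proves the first line of
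Eq.~\eqref{eq:main}.

Now let $m_D>0$. Since $g$ is bounded, $g\ge c$ near $t_0$, and
$|\dd t/\dd\varphi|\le C$, the integral in Eq.~\eqref{eq:Lambda} lies between
two positive constants for every signal event. By Eq.~\eqref{eq:geo},
$cG\sin\chi\le\Lambda\le C\sin\chi$. The average over $\chi$ gives, for small
$\eps$,
\begin{equation}
c\ln\frac1\eps\le I(\eps)\le
\left\langle\frac{\ln(1+cG/\eps)}{cG}\right\rangle\le C\ln\frac1\eps .
\end{equation}
Thus $h\asymp\eps^2\ln(1/\eps)$, which proves the second line.

It remains to prove Eq.~\eqref{eq:old}. Primes refer here to the frame in
which the energy of $S$ is taken. In the c.m.\ frame the mother has $P'=P$.
The pseudo rest frame is the rest frame of $(E,P\bm h)$. There
$E'=1+P^2(1-\cos\theta_H)$, so $P'\ge P\sin\theta_H$. In both cases $P'$ is
fixed by $p_H$, and $\langle1/P'\rangle$ is finite. For given $p_H$ and $t$,
the energy $E_S'$ is uniform on an interval of length $2p^\star(t)P'$. It
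lies in this interval exactly when $u_-\le t\le u_+$, with
\begin{equation}
u_\pm=1+m_S^2-2E'E_S'\pm2P'|\bm p_S'| .
\end{equation}
In the c.m.\ frame, $|u_\pm|^{1/2}$ are the observables $m_D^\pm$ of
Ref.~\cite{Ma}. The density ratio for $(p_H,E_S')$ is therefore
$\Lambda'=\int_{u_-}^{u_+}g\,\dd t$.

Let $\vartheta$ be the rest-frame angle of $S$ to the boost. Its cosine is
uniform and independent of $P'$. For a signal event with $m_D=0$ we have
$u_-\le0$ and $u_+=2P'(|\bm p_S'|-p'_\parallel)\ge cP'\sin^2\vartheta$. Then
$\Lambda'\ge cP'\sin^2\vartheta$, and
$I\le C\langle1/P'\rangle\ln(2+1/\eps)$. For $m_D>0$ we have
$\Lambda'\ge c(u_+-u_-)\ge cP'\sin\vartheta$, and
$I\le C\langle1/P'\rangle$. Equation~\eqref{eq:hell} now gives
Eq.~\eqref{eq:old}.

The rate $N^{-2/3}$ can also be attained at a hadron collider, for a single
mother whose transverse momentum is known and bounded. Let $t_+$ be the
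maximum of $t$ over its unknown rapidity. In the frame where the mother has
no longitudinal momentum,
$t_+-t=2E_Mp_z^2/(E_S+\sqrt{E_S^2-p_z^2})\asymp p_z^2$. For isotropic decay
the longitudinal momentum $p_z$ of $S$ is uniform on $[-p^\star,p^\star]$.
The powers of $\delta$ in Eq.~\eqref{eq:tails} follow for any parton
luminosity, and Eq.~\eqref{eq:window} gives $\eps_N\le CN^{-2/3}$. We now
return to tagged pairs and work out three examples.

\textbf{\em Example I: The decay $\tau\to eX$}.
The Belle limits on this mode are $(0.4$--$6.4)\times10^{-4}$ at 95\% CL,
depending on $m_X$~\cite{Belle}. For $\tau$ pairs produced through a photon
by unpolarized beams, the angular weight is proportional to
$(2-\beta^2\sin^2\Theta)(1+\bm a\cdot{\sf C}\,\bar{\bm a})$~\cite{Tsai}. Here
$\Theta$ is the production angle, the spin correlation matrix ${\sf C}$ has
norm at most one, and the polarimeter vector of the leptonic side has
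$|\bm a|\le1$. For a spin-one tag ($\rho$ or $a_1$) of which only $p_H$ is
used, $|\bar{\bm a}|=|1-2m_H^2|/(1+2m_H^2)$ is bounded away from one. Our
assumption on the weights is then satisfied. Equations~\eqref{eq:main} and
\eqref{eq:old} thus hold with full spin correlations, for any chirality of
the new coupling.

For explicit formulas we take the isotropic model and $m_e=0$. The Michel
spectrum is $\rho=2(1-t)^2(1+2t)$, so $g=2(1-t_0)(1+t-2t^2)$ on $[0,1]$.
Equation~\eqref{eq:Lambda} becomes
\begin{align}
\Lambda={}&2(1-t_0)\sqrt{(t_+-t_0)(t_0-t_-)}\nonumber\\
&\times\big[(1+t_c-2t_c^2-\Delta^2)\,\Phi\nonumber\\
&\qquad+(1-3t_c)\,\Delta\sin\Phi\big],
\end{align}
where $\Phi=\arccos\max(-1,-t_c/\Delta)$. The optimal observable is
therefore elementary for every $m_X$, and needs no templates or training.

For $m_X=0$ we have $2p_\parallel/P=1+\beta^{-1}\cos\theta_S^\star$ and
$2p_\perp=\sin\theta_S^\star$. We apply
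$\sqrt{(a+b)_+}+\sqrt{(a-b)_+}\ge\sqrt{(2a)_+}$ first to the two signs in
Eq.~\eqref{eq:kappa}, and then to the angles $\theta$ and $\pi-\theta$. This
gives
\begin{equation}
\kappa\ge\frac1\pi\int_0^\pi\!\dd\theta\sqrt{(1+\beta^{-1}\cos\theta)_+}
\ge\frac1{\sqrt2}
\end{equation}
for every beam energy and tag mass. By Eq.~\eqref{eq:tails}, the window
$t_+<3\eps/4$ contains equal expected numbers
$n_s=n_b=\frac{\sqrt3}{2}\kappa N\eps^{3/2}$. The exclusion criterion
$n_s/\sqrt{n_s+n_b}=1.96$ of Ref.~\cite{GPT} then gives, to leading order at
large $N$,
\begin{equation}\label{eq:95}
\eps_{95}=4.29\,(\kappa N)^{-2/3}\lesssim5.4\,N^{-2/3}.
\end{equation}

Take $\sigma_{\tau\tau}=0.919$~nb,
$\mathcal B(\tau\to e\nu\bar\nu)=0.178$, and a three-pion tag with branching
fraction $0.093$. Then $N\simeq3.0\times10^7$ per ab$^{-1}$, and
Eq.~\eqref{eq:95} gives $\mathcal B(\tau\to eX)\lesssim1.0\times10^{-5}$ at
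$1~{\rm ab}^{-1}$ and $7.3\times10^{-7}$ at $50~{\rm ab}^{-1}$. The
classifier of Ref.~\cite{GPT}, also evaluated without smearing, gives
$1.7\times10^{-5}$ and $2.4\times10^{-6}$. This comparison is only
indicative, since that study includes a thrust cut and anisotropic
production. Our window is also much narrower than any real resolution, to
which we turn next.

\textbf{\em Example II: Finite momentum resolution}.
Let $m_S=m_D=0$, and let the measured momentum be $e^{\sigma\xi}p_S$, where
$\sigma$ is small and $\xi$ has the standard normal density $\gamma$. We
show that
\begin{equation}\label{eq:res}
\eps_N\asymp N^{-2/3}+\sigma^{1/4}N^{-1/2},
\end{equation}
with constants independent of $\sigma$. Tildes denote smeared quantities. By
Eq.~\eqref{eq:hell} it is enough to prove
$\tilde I(\eps)\asymp(\eps+\sigma)^{-1/2}$ in the isotropic model.

Since $1-t=2p_M\cdot p_S$, we have $1-\tilde t_+=e^{\sigma\xi}(1-t_+)$. The
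condition $\tilde t_+<\delta$ holds if $t_+<\delta$ and $\xi\ge0$. It
requires $t_+<\delta+\sigma|\xi|$. For $\delta=\eps+\sigma$,
Eq.~\eqref{eq:tails} then gives $\Ps\ge c\delta^{1/2}$ and
$\Pb\le C\delta^{3/2}$ for this window. Hence $\tilde I\ge c\delta^{-1/2}$ by
Eq.~\eqref{eq:window}.

For the upper bound, let $f_s^\xi$ and $f_b^\xi$ be the event densities at
fixed $\xi$, so that $\tilde f_{s,b}=\langle f_{s,b}^\xi\rangle_\xi$.
Smearing leaves all angles unchanged and shifts $v=\ln(1-t)$ by $\sigma\xi$.
Thus $f_s^\xi$ describes any event whose shifted $v$ equals $\sigma\xi$. The
unsmeared background density of $v$ is at least $c$ on $[-\sigma,0]$. Its
smeared density at $\sigma\xi$ is therefore at least
$c\int_0^1\gamma(\xi+y)\,\dd y\ge c\gamma(\xi)/(1+|\xi|)$. It follows that
$\tilde f_b\ge c\sigma\langle f_s^\xi/(1+|\xi|)\rangle_\xi$, and so
\begin{equation}
2(\tilde f_b+\eps\tilde f_s)\ge
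\langle f_b^\xi+\eps_\xi f_s^\xi\rangle_\xi,\quad
\eps_\xi=\eps+\frac{c\sigma}{1+|\xi|}.
\end{equation}
At fixed $\xi$ the smearing is invertible and does not change $I$. The
Cauchy--Schwarz inequality in $\xi$ and Eq.~\eqref{eq:upper} now give
\begin{equation}
\tilde I(\eps)\le2\langle I(\eps_\xi)\rangle_\xi\le C(\eps+\sigma)^{-1/2},
\end{equation}
which proves Eq.~\eqref{eq:res}.

For energy-type tests the same argument gives $\tilde I\le C\ln(1/\sigma)$.
At fixed $\sigma$ and large $N$, their reach is thus worse by at least a
factor $c\,\sigma^{-1/4}/\sqrt{\ln(1/\sigma)}$. At Belle~II the second term
of Eq.~\eqref{eq:res} dominates, so the numbers in Example~I are not a
detector-level forecast.

\textbf{\em Example III: Undetected radiation}.
If photons are lost, the true mother momentum leaves the circle. The bound
$t\le t_+$ can then fail, and background can enter the window $t_+<\delta$.
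We construct a selection on which the bound always holds. We take $m_D=0$ and
exactly measured $p_S$ and $p_H$.

Let $p_1$ and $p_2$ be the trial mother momenta at $\varphi=0$, computed as
if there were no radiation. Events without a solution are discarded. At this
point $\bm n$, $\bm p_S$ and $\bm p_H$ are coplanar. For $\sin\theta_H\ne0$
there are thus unique numbers $a_1,a_2,\mu$ such that
\begin{equation}\label{eq:w}
w\equiv a_1p_1-p_S=a_2p_2-\mu p_H .
\end{equation}
Both $\mu$ and the four-vector $w$ are observables.

Write the true mother momenta as $p_i+d_i$, where $d_1+d_2=-K$ and $K$ is the
total momentum radiated in production. Let $t\ge0$ and $\bar t\ge0$ be the
true squared masses recoiling against $S$ and $H$ in the two decays,
including any lost photons. The mass shells give
\begin{gather}
2p_i\cdot d_i=-d_i^2\ge0,\nonumber\\
t-t_+=-2p_S\cdot d_1,\qquad \bar t=-2p_H\cdot d_2 .
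\end{gather}
Contract the first form of $w$ with $2d_1$ and the second with $2d_2$, and
add. The result is the exact identity
\begin{equation}\label{eq:id}
t_+=t+\mu\bar t+2w\cdot K-a_1d_1^2-a_2d_2^2 .
\end{equation}
We call an event \emph{protected} if $\mu>c_0$ and $w^0-|\bm w|>c_0$, for a
fixed small $c_0>0$. The time component of Eq.~\eqref{eq:w} then gives
$a_i\ge c_0/E$. Also $w\cdot K\ge c_0K^0$, because $K^0\ge|\bm K|$. Every
term on the right of Eq.~\eqref{eq:id} is nonnegative. Hence
\emph{$t\le t_+$ holds on protected events for any number of lost photons,
whatever their energies and directions}.

To see that protected events exist, take a trial configuration with $S$ and
$H$ on the same side of the axis ($\chi=\pi$). The transverse part of
Eq.~\eqref{eq:w} gives $\mu=p_\perp/p_{H\perp}>0$ and $|\bm w_\perp|=p_\perp$.
In the two rest frames, $\bm w$ is antiparallel to $\bm p_S$ and to
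$\bm p_H$, respectively. With $\beta=\tanh\eta$, these two conditions give
\begin{equation}
w^0\pm w_\parallel=p_\perp\,
\frac{e^{\mp\eta}\cot\theta_S^\star+e^{\pm\eta}\cot\theta_H^\star}
{\sinh2\eta}.
\end{equation}
Thus $w^0>|\bm w|$ exactly when
\begin{equation}\label{eq:prot}
\tan\frac{\theta_S^\star}2\,\tan\frac{\theta_H^\star}2
<\frac{1-\beta}{1+\beta}.
\end{equation}
The right side is $0.03$ at $\sqrt s=10.58$~GeV and $0.29$ at $4.26$~GeV, so
the selection is much wider at a tau-charm factory.

To obtain a rate we need a model of the radiation. Put $z=t+\bar t+K^0$. We
assume that at fixed $K,t,\bar t$ the angular distribution in the true pair
frame is isotropic up to bounded weights, as before. We also assume,
uniformly in $m_H$ and for small $\delta$,
\begin{equation}\label{eq:soft}
\Ps(z<\delta)\ge c\,\delta^{r},\qquad\Pb(z<\delta)\le C\delta^{1+r}.
\end{equation}
These are the powers given by soft-photon exponentiation~\cite{YFS}, with $r$
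the total radiator exponent. Let $R_\delta$ be the set of protected events
with $t_+<\delta$.

On $R_\delta$, Eq.~\eqref{eq:id} gives $z\le C\delta$ and
$-d_i^2\le C\delta$. The mother speeds are at most some $v_0<1$, so
$|d_i^0|\le v_0|\bm d_i|$. All components of $d_i$ are therefore
$O(\sqrt\delta)$. Since $\det(p_1,p_2,p_S,p_H)=0$, the determinant formed
with the true mother momenta is $O(\sqrt\delta)$. In the true pair frame its
modulus is $2EPp_\perp p_{H\perp}\sin\chi\ge cG\sin\chi$, with all quantities
taken in that frame. At fixed $K,t,\bar t$, the condition
$G\sin\chi\le C\sqrt\delta$ has probability at most
$C\sqrt\delta\,\langle1/G\rangle$. Thus $\Pb(R_\delta)\le C\delta^{3/2+r}$.

For the signal, start from $z=0$, $\chi=\pi$, and polar angles in
$(0,\pi/2)$ that satisfy Eq.~\eqref{eq:prot}. Here $X>0$, so $t_+=0$, and the
event is protected if $c_0$ is small enough. Nearby, $t_+$, $\mu$ and $w$ are
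smooth functions of $K,t,\bar t,m_H$ and the angles. A fixed neighborhood is
therefore protected, and in it $t_+\le C[z+(\pi-\chi)^2]$ by
Eq.~\eqref{eq:xpm}. Thus $\Ps(R_\delta)\ge c\delta^{1/2+r}$.

Equations~\eqref{eq:hell} and \eqref{eq:window} with $\delta=\eps$ now give,
for $r<1/2$,
\begin{equation}
\eps_N\le C\,N^{-2/(3+2r)},
\end{equation}
which is still faster than $N^{-1/2}$. Initial-state radiation at
$10.58$~GeV has $r=(2\alpha/\pi)[\ln(s/m_e^2)-1]\simeq0.09$. By itself it
lowers the exponent from $2/3$ only to $0.63$. We have not proved a matching
lower bound in this case.

To summarize, we have found the smallest detectable $S/B$ in tagged
semi-invisible decays, up to constant factors, and an explicit observable
that attains it. For a massless invisible particle the gain over template
boundary masses and pseudo-rest-frame energies grows at least as
$N^{1/6}/\sqrt{\ln N}$. Resolution limits the reach according to
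Eq.~\eqref{eq:res}, while on protected events soft radiation only shifts the
exponent. We have treated these two effects separately. Their combination,
systematic errors, leptonic tags and vertex information are not covered here.

\end{document}
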